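# Power-free words: exact asymptotics, mixing, and the Restivo–Salemi problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of ternary square-free words of length $n$ is $A\alpha^n+O(\theta^n)$ with $\theta<\alpha$, and that $\alpha^n+O(\theta^n)$ of them are circularly square-free. The same holds for every power-free language of exponential growth with exponent at least 2. The corresponding subshift has a unique measure of maximal entropy, which is fully supported and Bernoulli. We also prove the Restivo–Salemi transition property, and its two-sided form conjectured by Shur, for all alphabets and all exponents at least 2.

## 1. Introduction

Fix an alphabet $\Sigma$ of $k$ letters and a real $\beta>1$. Write $\varepsilon$ for the empty word and $x[i,j)=x_i\cdots x_{j-1}$. A word $w$ has *period* $\ell\ge1$ if $w_i=w_{i+\ell}$ whenever both letters exist. Its least period is $\operatorname{per}(w)$, and its *exponent* is $|w|/\operatorname{per}(w)$.

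The *forbidden* words are either those of exponent $\ge\beta$ or those of exponent $>\beta$. Everything below holds for both conventions. A finite or infinite word is *free* if it has no forbidden factor. We use the following notation:

- $L$ is the set of finite free words, and $L_n=L\cap\Sigma^n$.
- $\alpha=\lim|L_n|^{1/n}$. By submultiplicativity, $|L_n|\ge\alpha^n$.
- $c_n$ is the number of words of length $n$ all of whose cyclic shifts are free.
- $X\subseteq\Sigma^{\mathbb Z}$ is the subshift of free bi-infinite words, with shift $\sigma$.

For $\beta\ge2$, we have $\alpha>1$ exactly when $k\ge3$, or when $k=2$ and exponent $7/3$ is allowed [Br, KS].

### Previous results

**Counting.** For ternary square-free words, $\alpha=1.30176\ldots$ [S1]. Richard and Grimm [RG] found numerically that $|L_n|\approx12.72\,\alpha^n$, but to my knowledge even $|L_n|=O(\alpha^n)$ was open. Shur [S2] asked whether circular ternary square-free words also have growth rate $\alpha$.

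Bui and Rosenfeld [BR] proved $|L_n|=\Theta(\alpha^n)$ under an explicit smallness condition. For squares and $k\ge5$ they obtained both this and $c_n=\Theta(\alpha^n)$, leaving $k=3,4$ open. They conjectured that $|L_{2n}|/|L_n|^2$ and $c_n/|L_n|$ converge to the same limit for power-free languages.

**Transitions.** In 1985 Restivo and Salemi [RS] asked when two free words $u,v$ can be joined into a free word $utv$. The natural sufficient condition is Theorem A(i) below. It was proved for cube-free words by Petrova and Shur [PS]. Rukavicka [R1] proved it for $k\ge3$ and rational $\beta\ge2$, except for ternary square-free words.

Shur [S1] conjectured the two-sided version, Theorem A(ii), for all power-free languages. It was known for $k\ge3$, $\beta\ge5$ [R2], and for the binary languages of polynomial growth [SS, Remark 41].

**Ergodic theory.** Climenhaga [C] proved that $X$ has a unique measure of maximal entropy (MME) when $\beta>12$. Pavlov's work [P] gives uniqueness for $\beta>3$ and sufficiently large $k$. Climenhaga asked whether uniqueness holds whenever $\alpha>1$. He also asked, already for $\beta>12$, whether the MME is fully supported and whether it is Bernoulli.

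### New results

**Theorem A.** *Let $\beta\ge2$.*

*(i) If $u$ is a prefix of a right-infinite free word and $v$ is a suffix of a left-infinite free word, then $utv$ is free for some word $t$.*

*(ii) If $u$ and $v$ occur in $X$, then $utv$ occurs in $X$ for some word $t$.*

**Theorem B.** *Let $\beta\ge2$ and $\alpha>1$.*

*(i) There are $A>0$ and $0<\theta<\alpha$ such that*
$$|L_n|=A\alpha^n+O(\theta^n),\qquad c_n=\alpha^n+O(\theta^n).$$

*(ii) $X$ has a unique MME. It has full support and is isomorphic to a Bernoulli shift. In particular, $X$ is topologically mixing.*

This answers Shur's question on circular words. For $\beta\ge2$ and $\alpha>1$ it also answers Climenhaga's questions and proves the Bui–Rosenfeld conjecture, both limits being $1/A$.

For arbitrary exponents we prove the following.

**Theorem C.** *Let $\beta>1$ and $\alpha>1$.*

*(i) The series $Z(z)=\sum|L_n|z^n$ extends meromorphically to $|z|<\alpha^{-1/\beta}$. In particular, $|L_n|\le n^{O(1)}\alpha^n$.*

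*(ii) We have $c_n=\lambda_1^n+\dots+\lambda_q^n+O(\theta^n)$, where $q\ge1$, $|\lambda_i|=\alpha$ and $\theta<\alpha$. In particular, $\limsup c_n^{1/n}=\alpha$.*

*(iii) $X$ has only finitely many ergodic MMEs.*

We do not prove Theorems A and B for $\beta<2$, and we give no explicit value of $\theta$.

### Method

There are two main ingredients. The first is a Banach space on which the operator "append a letter" is quasi-compact (§2). The second is a monotone quantity for the process of concatenating two free words and repeatedly deleting one period of a forbidden factor (§3). It replaces the smallness conditions of earlier work.

The use of bounded-variation norms follows the tradition of [HK], and §4 adapts the classical measure constructions of Parry and Patterson. That a power is determined by one period is also the basis of the counting in [BR]. Deleting periods from squares has been studied for other purposes, for example in [GS]. Besides standard spectral and ergodic theory [Ka, W, FO], the proofs use four published morphisms, stated in §6. No new computation is needed.

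A forbidden word is *minimal* if its proper factors are free. A minimal forbidden word $F$ with $\operatorname{per}(F)=\ell$ has length $\lceil\beta\ell\rceil$ or $\lfloor\beta\ell\rfloor+1$, according to the convention. Thus $\beta\ell\le|F|\le\beta\ell+1$, and each of $|F|$ and $\ell$ determines the other.

## 2. The transfer operator and Theorem C

In this section $\beta>1$ and $\alpha>1$. Fix $\rho$ with $\alpha^{1/\beta}<\rho<\alpha$.

For $w\in L$, let $e_w:L\to\{0,1\}$ be the indicator of the words ending with $w$. Every $\varphi:L\to\mathbb C$ has a unique expansion $\varphi=\sum_w\hat\varphi(w)e_w$, where $\hat\varphi(\varepsilon)=\varphi(\varepsilon)$ and $\hat\varphi(aw)=\varphi(aw)-\varphi(w)$ for letters $a$. Let $E$ be the Banach space of functions with
$$\|\varphi\|=\sum_{w\in L}|\hat\varphi(w)|\,\rho^{-|w|}<\infty .$$
Finite combinations of the $e_w$ are bounded functions and are dense in $E$. We have $|\varphi(x)|\le\rho^{|x|}\|\varphi\|$. Multiplication by $e_u$ has norm at most 1, since $e_ue_w$ is either zero or the indicator belonging to the longer of $u,w$.

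Define $T\varphi(x)=\sum_{a\in\Sigma:\,xa\in L}\varphi(xa)$. Then $|L_n|=T^n\mathbf 1(\varepsilon)$.

**Lemma 1.** *There is $C_0$ such that $\|T^ne_w\|\le(1+C_0n)\rho^n\|e_w\|$ whenever $|w|\ge n$.*

*Proof.* Write $w=w_1y$ with $|y|=n$. Then $T^ne_w(x)$ is 1 if $x$ ends with $w_1$ and $xy$ is free, and is 0 otherwise. Hence
$$T^ne_w=e_{w_1}-\sum_{q\in Q}e_{qw_1},$$
where $Q$ is the set of nonempty $q$ such that $qw_1$ is free, $qw$ is not free, and $qw$ without its first letter is free.

Let $q\in Q$ have length $j$. Then $qw$ has a minimal forbidden prefix $F$ ending inside $y$. There are at most $n$ choices of $|F|$, and each determines $\ell=\operatorname{per}(F)\le|F|/\beta$.

The word $F$, and hence $q$, is determined by its last $\ell$ letters. Its last $|F|-j$ letters are known, being a prefix of $w$. The remaining unknown letters, if any, form a free word of length $\ell-|F|+j\le j/\beta$; here we used $|F|\ge j$.

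So $Q$ has at most $n\max_{i\le j/\beta}|L_i|$ words of length $j$. The lemma follows with $C_0=\sum_j\rho^{-j}\max_{i\le j/\beta}|L_i|$, which is finite because $\rho>\alpha^{1/\beta}$. ∎

Since $Te_\varepsilon=\sum_aTe_a$, the operator $T$ is bounded on $E$. Moreover, $T^n$ is a finite-rank operator plus one of norm at most $(1+C_0n)\rho^n$. So $T$ has essential spectral radius at most $\rho$, and $R(z)=(I-zT)^{-1}$ is meromorphic in $|z|<1/\rho$, with finite-rank principal parts.

We have $Z(z)=R(z)\mathbf 1(\varepsilon)$, so letting $\rho\downarrow\alpha^{1/\beta}$ gives the continuation of $Z$. Since $|L_n|\ge\alpha^n$, it has a pole at $1/\alpha$, of some order $d\ge1$. The inequality $|L_n|z^n\le Z(z)$ at $z=(1-1/n)/\alpha$ gives $|L_n|=O(n^d\alpha^n)$. This proves **Theorem C(i)**.

For bounded $\varphi\in E$ and $|z|<1/\alpha$, comparing power series gives
$$|R(z)\varphi(x)|\le \sup|\varphi|\cdot R(|z|)\mathbf 1(x)\le\sup|\varphi|\cdot Z(|z|).\tag{1}$$
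A nonzero Laurent coefficient of $R$ is detected by some $\varphi=e_w$ and some $x$. Therefore $T$ has spectral radius $\alpha$, and every pole of $R$ on $|z|=1/\alpha$ has order at most $d$.

Say that a word has a *$t$-repeat* if some word of length at least $t$ occurs in it at two different positions.

**Lemma 2.** *(a) At most $n^{O(1)}\alpha^{n-t}$ words of $L_n$ have a $t$-repeat. The same holds for each set of concatenations $L_iL_{n-i}$.*

*(b) If a word of length at least $\ell+t$ with period $\ell$ is cut in one place, then some factor of length at least $t/3$ has two uncut occurrences at distance $\ell$.*

*Proof.* We may take $t$ to be an integer.

(a) Choose the two positions. Each letter of the later occurrence is determined by an earlier letter. The other $n-t$ letters form at most three free words. Apply Theorem C(i).

(b) The prefix of length $t$ and its copy at position $\ell$ are each cut at most once. These cuts divide that word into at most three pieces. Take the longest. ∎

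### Proof of Theorem C(ii)

Put $m=\lfloor\eta n\rfloor$, where $0<\eta<\min(1,\beta-1)$ is small. The number
$$b_n=\sum_{y\in L_m}T^ne_y(y)$$
counts the words $w\in L_n$ such that $w\,w[0,m)$ is free.

Suppose $w$ is counted by exactly one of $b_n$ and $c_n$. Then $w$ is free, and $ww$ contains a minimal forbidden word $F$ with $m<|F|\le n+m$. Its period is less than $n$. Cutting $ww$ in the middle, Lemma 2(b) shows that $w$ has a $\frac13(1-1/\beta)m$-repeat. By Lemma 2(a), $(b_n-c_n)/\alpha^n$ is exponentially small.

Let $\Pi$ be the finite-rank spectral projection for the eigenvalues of modulus $\alpha$, and let $J$ be the restriction of $T$ to its range. Then $\|T^n(I-\Pi)\|=O(\theta_0^n)$ for some $\theta_0<\alpha$. With $K_m\varphi=\sum_{y\in L_m}\varphi(y)e_y$, this gives
$$b_n=\operatorname{tr}(\Pi K_mJ^n)+O(|L_m|\theta_0^n).$$

On words of length at least $m$, the function $\varphi-K_m\varphi$ agrees with $\sum_{|w|>m}\hat\varphi(w)e_w$. The operator $T^m$ uses only values on such words, so Lemma 1 gives $\|T^m(I-K_m)\|\le(1+C_0m)\rho^m$. Hence
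$$\|\Pi(I-K_m)\|=\|J^{-m}\Pi T^m(I-K_m)\|\le m^{O(1)}(\rho/\alpha)^m.$$
For small $\eta$ we conclude that
$$c_n=\operatorname{tr}J^n+O(\theta^n)\quad\text{for some }\theta<\alpha.\tag{2}$$
The $\lambda_i$ are the eigenvalues of $J$. All the numbers $(\lambda_i/\alpha)^n$ are simultaneously close to 1 for infinitely many $n$, which gives the last assertion. ∎

### Proof of Theorem C(iii)

We prove a more precise statement.

**Proposition 3.** *The number of ergodic MMEs is at most the algebraic multiplicity $m_\alpha$ of $\alpha$ as an eigenvalue of $T$.*

*Proof.* Let $\mu_1,\dots,\mu_N$ be distinct ergodic MMEs, and let $\eta>0$. These measures are mutually singular. So for some $j$ there is a partition $L_j=C_1\cup\dots\cup C_N$ with $\mu_i(C_i)\ge1-\eta$, where words are identified with cylinders.

For $t\in\mathbb C^N$ put $\psi_t=\sum_it_i\sum_{u\in C_i}e_u$ and $T_t\varphi=T(\exp(\psi_t)\varphi)$. This is an analytic family of operators on $E$. For small $t$, the spectrum of $T_t$ near $\alpha$ consists of the roots of a polynomial $\chi(\lambda,t)$ whose coefficients are analytic in $t$, with $\chi(\lambda,0)=(\lambda-\alpha)^{m_\alpha}$ [Ka, Chapter VII].

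For real $t$, the variational principle gives
$$P(t):=\lim_n\tfrac1n\log T_t^n\mathbf 1(\varepsilon)=\max_{\mu'}\Big(h(\mu')+\sum_it_i\mu'(C_i)\Big),$$
the maximum being over invariant probability measures on $X$. Non-extendable free words do not affect this formula, because limits of their empirical measures are carried by $X$.

By Pringsheim's theorem, $e^{P(t)}$ lies in the spectrum of $T_t$. Thus $\chi(e^{P(t)},t)=0$ for small real $t$. By upper semicontinuity of entropy,
$$P(st)=\log\alpha+sf(t)+o(s)\quad(s\downarrow0),\qquad f(t)=\max_{\mu'\text{ an MME}}\sum_it_i\mu'(C_i).$$
Let $q(y,t)$ be the lowest nonzero homogeneous part of the Taylor series of $\chi(\alpha e^y,t)$ at the origin. Then $\deg q\le m_\alpha$, and $q(f(t),t)=0$ for all real $t$.

As $\eta\to0$, we have $f(t)\to\max_it_i$. Normalize the polynomials $q$ and pass to a limit. We obtain a nonzero polynomial of degree at most $m_\alpha$ that vanishes whenever $y=\max_it_i$. It is divisible by each $y-t_i$, so $N\le m_\alpha$. ∎

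## 3. Joining two free words

From now on $\beta\ge2$. This section does not assume $\alpha>1$.

**Lemma 4.** *Let $F$ be minimal forbidden, with $\operatorname{per}(F)=\ell$. Then its prefix $F'$ of length $|F|-\ell$ also has least period $\ell$.*

*Proof.* Suppose $F'$ has a period $q<\ell$. For $q\le i<|F'|$ we have $F_i=F_{i-q}=F_{i+\ell-q}$. So $F[q,|F|-q)$ has period $\ell-q$. Its exponent is at least $(|F|-2q)/(\ell-q)$, which is at least $|F|/\ell$ because $|F|\ge2\ell$. This contradicts minimality. ∎

Let $x$ be a finite or left-infinite free word, and let $y$ be a finite or right-infinite free word. A *splice* of $(x,y)$ is a factorized word $W=p\,w\,s$ in which $pw$ is a prefix of $x$ and $ws$ is a suffix of $y$. Here prefixes and suffixes are obtained by deleting finitely many letters. We call $pw$ the *left part*, $ws$ the *right part*, and the finite word $w$ the *overlap*.

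Suppose $W$ is not free. Both parts are free, so every forbidden factor of $W$ covers $awb$, where $a$ is the last letter of $p$ and $b$ is the first letter of $s$. Define the *rank* of the splice as
$$\pi=\min(\operatorname{per}(aw),\operatorname{per}(wb)).$$
Since $aw$ and $wb$ are free,
$$\pi\le|w|+1\le\beta\pi.\tag{3}$$

**One step.** Choose a minimal forbidden factor $F$ of $W$, and let $\ell=\operatorname{per}(F)$. Then $\ell\ge\pi$. Extend $F$ as far as possible in both directions with period $\ell$. This gives a factor $V=p_1ws_1$, where $p=p_0p_1$ and $s=s_1s_0$. The words $p_1,s_1$ are nonempty, and they are finite because both parts are free.

Let $V'$ be the prefix of $V$ of length $|V|-\ell$. It is also a suffix of $V$. Put $W'=p_0V's_0$. Then:

- $W'$ begins with the word obtained from $pw$ by deleting its last $\max(0,\ell-|s_1|)$ letters;
- $W'$ ends with the word obtained from $ws$ by deleting its first $\max(0,\ell-|p_1|)$ letters.

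Take these as the new left and right parts. They overlap in a word $w'$ of length
$$|w'|=|w|+\min(|p_1|,\ell)+\min(|s_1|,\ell)-\ell>0.$$
So $W'$ is again a splice of $(x,y)$. We call $\ell$ the period of the step.

The *reduction* of $(x,y)$ starts from $x\cdot\varepsilon\cdot y$ and performs steps until the word is free.

**Lemma 5.** *In every step, $\operatorname{per}(w')\ge\pi$. If $W'$ is not free and has rank $\pi'$, then $(\pi',|w'|)>(\pi,|w|)$ lexicographically.*

*Proof.* Suppose $|s_1|\ge\ell$. The left part is unchanged and $|w'|>|w|$, so $w'$ ends with $aw$. Hence $\operatorname{per}(w')\ge\pi$. Since $\pi'\ge\operatorname{per}(w')$, both claims follow. The case $|p_1|\ge\ell$ is symmetric.

Otherwise $w'=V'$. This word has period $\ell$ and contains $F'$, so $\operatorname{per}(w')=\ell\ge\pi$ by Lemma 4. Also $|V'|\ge\ell$. By the maximality of $V$, adding to $V'$ either of its neighbouring letters in $W'$ destroys the period $\ell$. Adding a letter cannot create a smaller period. Thus $\pi'>\ell\ge\pi$. ∎

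Put $M(N)=\lceil N\,2^{\beta N^2}\rceil$.

**Proposition 6.** *In the reduction of $(x,y)$:*

*(a) At most $\beta N^2$ steps start from rank at most $N$. In particular, at most $\beta N^2$ steps have period at most $N$.*

*(b) If $x$ or $y$ has finite length $m$, the reduction stops within $\beta(m+1)^2$ steps.*

*(c) If $x$ is finite and $|x|\ge M(N)$, the left part always has length at least $N$. The same holds for $y$ and the right part.*

*Proof.* Part (a) follows from Lemma 5 and (3). For (b), all overlaps have length at most $m$, so all ranks are at most $m+1$.

For (c), the new left part has length $\min(|pw|,|p_0V'|)$. This is at least $|pw|/2$, since $|V'|\ge|V|/2$. The steps of rank at most $N$ come first, and by (a) they leave a left part of length at least $N$. Every later step produces an overlap with $|w'|\ge\operatorname{per}(w')>N$. ∎

**Proof of Theorem A(i).** Take $N>|u|+|v|$. Choose free words $x,y$ of length $M(N)$, with $x$ beginning with $u$ and $y$ ending with $v$. The reduction of $(x,y)$ stops at a free word of length at least $N$ that begins with $u$ and ends with $v$. ∎

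The two-sided statement requires a version of this result with an infinite past.

**Lemma 7.** *Fix $c\ge0$. For a free word $x$ and a position $i$, there are only $O(\log N)$ values $\ell\le N$ such that $x[i,i+\ell-c)$ also occurs at position $i-\ell$. The same holds for position $i+\ell$. The implied constant depends only on $c$ and $\beta$.*

*Proof.* If $c<\ell<\ell'$ are two such values, a word of length $\ell-c$ occurs at two positions $\ell'-\ell$ apart. Freeness gives $\ell-c\le(\beta-1)(\ell'-\ell)$. So the numbers $\ell-c$ grow geometrically. ∎

**Lemma 8.** *If nonempty words $u$ and $v$ occur in $X$, then some left-infinite free word contains $u$ and ends with $v$.*

*Proof.* Let $x\in X$ contain $u$. Let $y$ be a free word of length $m=M(|v|)$ ending with $v$. For each integer $D$, the reduction of $(x(-\infty,D),y)$ stops within $K=\lceil\beta(m+1)^2\rceil$ steps, at a word ending with $v$. It suffices to find $D$ for which the final left part contains $u$.

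This is automatic if $u$ occurs arbitrarily far to the left in $x$. Otherwise, place its first occurrence at $x[0,|u|)$.

Consider a step of period $\ell$ that moves the end of the left part from $D_1$ to $D_2<D_1$. Then $D_1=D_2+\ell-|s_1|$ with $|s_1|\le m$. Since $|V|\ge2\ell$, the word $x[D_2-\ell,D_1)$ has period $\ell$. This has two consequences.

- If $D_1\ge|u|$, then $D_2>0$. Otherwise $u$ would occur at position $-\ell$.
- For each $D_2>0$ there are only $O(\log N)$ possible values $D_1\le N$, by Lemma 7.

So every unsuccessful $D\in[|u|,N]$ leads into the fixed interval $(0,|u|)$ by at most $K$ such moves. There are only $O((\log N)^K)$ such $D$. For large $N$, some $D$ succeeds. ∎

## 4. An ergodic measure

From now on $\beta\ge2$ and $\alpha>1$. A *past* is a left-infinite word and a *future* is a right-infinite word. We identify $x\in\Sigma^{\mathbb Z}$ with the pair $(x^-,x^+)$, where $x^+=x[0,\infty)$. Depending on the space, $[w]$ denotes the futures beginning with $w$, the pasts ending with $w$, or a cylinder in $X$.

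By (1), $R(z)/Z(z)$ converges in operator norm as $z\uparrow1/\alpha$. Define
$$g=\lim\frac{R(z)\mathbf 1}{Z(z)}\in E,\qquad \nu(\varphi)=\lim\frac{R(z)\varphi(\varepsilon)}{Z(z)}.$$
Then $0\le g\le1$, $g(\varepsilon)=1$, $Tg=\alpha g$ and $\nu\circ T=\alpha\nu$. We extend functions on $L$ by zero to non-free words.

Suppose that $\varphi\in E$ satisfies $T\varphi=\lambda\varphi$, with $|\lambda|=\alpha$ and $|\varphi|\le Cg$ for some $C$. Then $\nu_\varphi[y]=\lambda^{-|y|}\varphi(y)$ defines a finite complex measure on futures. For every word $x$ and every Borel set $B$ of futures,
$$\nu_\varphi(xB)=\lambda^{-|x|}\,\nu_\varphi\{s\in B: xs\text{ is free}\}.\tag{4}$$
To see this, take $B=[y]$ and $n\ge|y|$. The left side is $\lambda^{-|x|-n}\sum_t\varphi(xt)$, summed over the $t\in L_n$ that begin with $y$ and have $xt$ free. Replacing $\varphi(xt)$ by $\varphi(t)$ changes the sum by at most
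$$\sum_{n<|w|\le n+|x|}|\hat\varphi(w)|\le\rho^{n+|x|}\|\varphi\|.$$
Letting $n\to\infty$ gives (4).

Let $\nu^+=\nu_g$, let $\nu^-$ be its mirror image on pasts, and let $\mathbb P=\nu^-\times\nu^+$. The measures $\nu^\pm$ are probability measures carried by free words, and $\nu^\pm[w]\le\alpha^{-|w|}$. By (4),
$$g(x)=\nu^+\{s:xs\text{ is free}\}.$$
Since $L$ is closed under reversal, the definitions give $\nu(e_w)=\nu^-[w]$. Hence $\nu(\varphi)=\lim_n\sum_{w\in L_n}\varphi(w)\nu^-[w]$ for all $\varphi\in E$. By dominated convergence,
$$\nu(e_ug)=\mathbb P\{(p,s)\in X: p\in[u]\}.\tag{5}$$

A *truncation* deletes finitely many letters from the end of a past or from the start of a future. By (4), preimages of null sets under truncation maps are null.

**Proposition 9.** *Let $\mathcal P$ and $\mathcal S$ be Borel sets of pasts and futures, closed under truncation, with $\nu^-(\mathcal P)>0$ and $\nu^+(\mathcal S)>0$. Then $\mathbb P(X\cap(\mathcal P\times\mathcal S))>0$.*

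*Proof.* We show that the reduction of $(x^-,x^+)$ stops for $\mathbb P$-almost every $x$.

By Lemma 2(a), $x[-N,N)$ has a $t$-repeat with probability at most $N^{O(1)}\alpha^{-t}$. By Borel–Cantelli, almost every $x$ has a constant $C$ such that, for all $N\ge2$, the word $x[-N,N)$ has no $C\log N$-repeat. Fix such an $x$ with both halves free.

Let $\ell_j$ be the period of step $j$, and let $\Delta_j=\ell_1+\dots+\ell_j$. Before step $j$, the current word is $x$ with an interval of length $\Delta_{j-1}$ at the origin removed. We may place the resulting cut at the end of the left part.

The forbidden factor used in step $j$ crosses this cut and has length between $2\ell_j$ and $\beta\ell_j+1$. By Lemma 2(b), $x[-N,N)$ has an $\ell_j/3$-repeat for $N=\lceil(\beta+2)\Delta_j\rceil$. So the first $j$ steps all have period at most $C'\log(2\Delta_j)$, for some $C'$ independent of $j$. Proposition 6(a) now gives
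$$j\le\Delta_j\le\beta\,(C'\log(2\Delta_j))^3.$$
This bounds $j$.

Thus almost every pair in $\mathcal P\times\mathcal S$ is sent into $X\cap(\mathcal P\times\mathcal S)$ by one of countably many truncation maps. That set therefore cannot be null. ∎

In particular $\nu(g)=\mathbb P(X)>0$. Put
$$A=1/\mathbb P(X),\qquad \mu=A\,\mathbb P|_X.$$
Since $R(z)g=g/(1-\alpha z)$, the definition of $\nu(g)$ gives
$$\lim_{z\uparrow1/\alpha}(1-\alpha z)Z(z)=A.\tag{6}$$
So $d=1$, and all poles of $R$ on $|z|=1/\alpha$ are simple.

For a word $U$, let $G(U)=\{(p,s):pUs\text{ is free}\}$. By (4), for every Borel set $B$ of pairs,
$$\mu\{x: x[0,|U|)=U,\ (x^-,x[|U|,\infty))\in B\}=A\alpha^{-|U|}\,\mathbb P(B\cap G(U)).\tag{7}$$
By symmetry, the same formula holds with $U$ placed at $[-|U|,0)$. Taking $U$ to be a letter shows that $\mu$ is shift-invariant. Also $\mu[U]\le A\alpha^{-|U|}$, so $h(\mu)\ge\log\alpha$ and $\mu$ is an MME.

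An eigenfunction $\Phi\in L^2(\mu)$ of the shift agrees almost everywhere with a function $\Phi^-(x^-)$ of the past, and also with a function $\Phi^+(x^+)$ of the future. Indeed, one can approximate $\Phi$ by functions of finitely many coordinates and shift these far in either direction.

**Corollary 10.** *The measure $\mu$ is ergodic.*

*Proof.* Suppose an invariant set and its complement both have positive measure. Up to $\mu$-null sets, they have the forms $\{x^-\in\mathcal P\}$ and $\{x^+\in\mathcal S\}$. By invariance, we may keep only those members of $\mathcal P$ all of whose truncations lie in $\mathcal P$, and likewise for $\mathcal S$. Proposition 9 then says that the set and its complement meet in positive measure, which is absurd. ∎

## 5. Return words and full support

A *return word* for $v$ is a finite free word with exactly two occurrences of $v$, one as a prefix and one as a suffix.

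**Proposition 11.** *Let $Y\subseteq X$ be empty or a subshift of zero entropy. There are arbitrarily long words $v$, not occurring in $Y$ and with $\mu[v]>0$, such that:*

*(a) $\mathbb P(G(U))>0$ for every return word $U$ for $v$;*

*(b) $\mathbb P(G(U)\cap G(U'))>0$ whenever two return words $U,U'$ for $v$ have a common prefix of length $2|v|$ and a common suffix of length $2|v|$.*

*Proof.* **Choice of $v$.** For $\delta>0$, let $B^+$ be the set of $x\in X$ for which at least two letters $b$ satisfy $\nu^+\{s\in[b]:x^-s\text{ is free}\}\ge\delta$. Define $B^-$ symmetrically, using $x^+$.

Since $h(\mu)>0$, the letter $x_0$ is not almost surely determined by $x^-$. Hence $\mu(B^+)>0$ for some $\delta$, which we fix. By symmetry $\mu(B^-)>0$. By ergodicity, $\limsup_n\mu(B^-\cap\sigma^{-n}B^+)>0$.

The $\mu$-probability that $x[0,n)$ has an $n/10$-repeat or occurs in $Y$ tends to zero. So for arbitrarily large $n$ there is $v\in L_n$, not occurring in $Y$ and with $\mu[v]>0$, such that:

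- $v$ has no $n/10$-repeat;
- at least two letters $b$ satisfy $\nu^+(\mathcal S_b)\ge\delta$, where $\mathcal S_b=\{s\in[b]:vs\text{ is free}\}$;
- at least two letters $a$ satisfy $\nu^-(\mathcal P_a)\ge\delta$, where $\mathcal P_a=\{p\in[a]:pv\text{ is free}\}$.

**Possible forbidden factors.** Let $U$ be a return word for $v$, and suppose $pv$ and $vs$ are free. Let $F$ be a minimal forbidden factor of $pUs$, of period $\ell$, with $i$ letters in $p$ and $j$ letters in $s$. Put $r=i+j\ge1$.

If $j\ge1$, then $F$ covers the final $v$ of $U$. If $i\ge1$, it covers the initial one. In either case at most $\ell+n$ letters of $F$ lie in $U$, since otherwise periodicity would give a third occurrence of $v$ in $U$. As $|F|\ge2\ell$, we obtain
$$\ell\le n+r.\tag{8}$$

**Factors with $r\ge n/10$.** The triple $(i,j,\ell)$ determines the position of $F$. By (8), there are at most $(r+1)(n+r)$ triples for each $r$.

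Fix a triple. The $m=|F|-r$ letters of $F$ inside $U$ are known. If $m\ge\ell$, they determine $F$. Otherwise $F$ is determined by $\ell-m\le r/2$ further letters, which form a suffix of $p$ and a prefix of $s$.

So there are at most $r^{O(1)}\alpha^{r/2}$ possibilities for $F$, each of $\mathbb P$-probability at most $\alpha^{-r}$. Summing over $r\ge n/10$ gives total probability $o(1)$ as $n\to\infty$, uniformly in $U$.

**Factors with $r<n/10$.** Suppose $j\ge1$. By (8), $\ell<1.1n$. Since $v$ has period $\ell$ and no $n/10$-repeat, $\ell>0.9n$. The part of $F$ in $U$ has length at least $2\ell-r>\ell+n/2$. So the last $\lfloor n/2\rfloor$ letters of $U$ also occur in $U$ exactly $\ell$ positions earlier.

At most one $\ell\in(0.9n,1.1n)$ has this last property. Two such values would give the last $\lfloor n/2\rfloor$ letters of $v$ a period below $0.2n$, and hence an $n/10$-repeat.

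This one value of $\ell$ prescribes the first letter of $s$. Choose $b$ different from that letter, with $\nu^+(\mathcal S_b)\ge\delta$. The choice depends on at most the last $2n$ letters of $U$. Choose $a$ symmetrically. On $\mathcal P_a\times\mathcal S_b$ there is then no factor with $r<n/10$.

Consequently $G(U)$ contains $\mathcal P_a\times\mathcal S_b$, which has measure at least $\delta^2$, apart from a set of measure $o(1)$. In the situation of (b), the same $a,b$ serve for $U$ and $U'$. Both claims follow for large $n$. ∎

**Corollary 12.** *The measure $\mu$ has full support in $X$.*

*Proof.* Let a nonempty word $u$ occur in $X$. Take $v$ from Proposition 11 with $|v|\ge|u|$. By Lemma 8, some finite suffix $u'$ of a left-infinite free word contains $u$ and ends with $v$. By Theorem A(i), some word $vtu'$ is free.

Fix an occurrence of $u$ in this word, and take the last occurrence of $v$ that starts no later. If it covers $u$, then $\mu[u]\ge\mu[v]>0$. Otherwise it and the next occurrence of $v$ span a return word $U$ that covers $u$. Then $\mu[u]\ge\mu[U]>0$ by (7) and Proposition 11(a). ∎

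**Proof of Theorem A(ii).** If $\alpha>1$, then $X$ carries an ergodic measure of full support. Almost every point therefore contains $u$, and later $v$. In the remaining cases, either $X$ is empty or $L$ is a binary language of polynomial growth, for which the result is known [SS, Remark 41]. ∎

## 6. Weak mixing

**Proposition 13.** *Every eigenfunction of $(X,\mu,\sigma)$ is constant.*

*Proof.* Let $\Phi\circ\sigma=\omega\Phi$ with $\Phi\neq0$. By ergodicity we may assume $|\Phi^-|=|\Phi^+|=1$, and it suffices to show $\omega=1$. By (7),
$$\Phi^+(s)=\omega^{|U|}\Phi^-(p)\quad\text{for $\mathbb P$-almost every }(p,s)\in G(U).$$
Hence $\omega^{|U|}=\omega^{|U'|}$ for any two words as in Proposition 11(b).

**Claim.** *Every minimal subshift $Y\subseteq X$ of zero entropy has a nonempty relatively open subset $O$ such that $\omega^\tau=1$ whenever $O\cap\sigma^{-\tau}O\neq\emptyset$.*

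Take $v$ from Proposition 11, and put $n=|v|$. Fix a free word $y$ of length $M(n)$ ending with $v$. For each $x\in Y$, the reduction of $(x^-,y)$ yields an integer $D$ and a finite word $t$ such that $x(-\infty,D)\,t$ is free and ends with $v$.

For fixed $(D,t)$ this is a closed condition on $x$. By Baire's theorem and a shift, there are a nonempty open set $O\subseteq Y$ and a word $t$ such that $x^-t$ is free and ends with $v$ for all $x\in O$. Shrink $O$ so that $x[-2n,0)$ is constant on it. Since $v$ does not occur in $Y$, we can shorten $t$ so that $v$ occurs in $x^-t$ only as a suffix.

Symmetrically, there are a point $x\in Y$ and a word $t'$ such that $t'x^+$ is free and contains $v$ exactly once, as a prefix. Fix them. For $D\ge2n$ with $\sigma^Dx\in O$, put
$$U_D=t'\,x[0,D)\,t.$$
These words contain $v$ exactly twice, as prefix and suffix. They all have the same first $2n$ letters and the same last $2n$ letters.

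Let $c=|t|+|t'|$. Both $t'x[0,D)$ and $x[0,D)t$ are free. So if $U_D$ is not free, it has a minimal forbidden factor $F$ covering $x[0,D)$, and $D\le|F|\le D+c$. With $\ell=\operatorname{per}(F)$, the word $x[0,\ell-c)$ then also occurs at position $\ell$. Each $\ell$ allows at most $c+1$ values of $D$. By Lemma 7, only $O(\log N)$ values $D\le N$ give a non-free $U_D$.

Now suppose $O\cap\sigma^{-\tau}O\ne\emptyset$. By minimality, $\sigma^Dx$ visits this set with bounded gaps. So for some $D$ both $U_D$ and $U_{D+\tau}$ are defined and free. Proposition 11(b) gives $\omega^\tau=1$, proving the claim.

We apply the claim using the following published facts.

1. The Thue–Morse morphism $0\mapsto01$, $1\mapsto10$ generates words with no factor of exponent $>2$ (Thue; see [KS]).
2. Leech's morphism [Le], with images of length 13, generates square-free words:
$$a\mapsto abcbacbcabcba,\quad b\mapsto bcacbacabcacb,\quad c\mapsto cabacbabcabac.$$
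3. So does Zech's morphism ([Z]; see [RG]), with images of length 12:
$$a\mapsto cacbcabacbab,\quad b\mapsto cabacbcacbab,\quad c\mapsto cbacbcabcbab.$$
4. There is a morphism $\kappa$, with images of length 21, that maps square-free words on four letters to binary words with no factor of exponent $>7/3$ [KS, §5].

The first three morphisms are primitive, so they generate minimal subshifts of zero entropy. The image under $\kappa$ of Leech's subshift also generates such a subshift.

Suppose $k\ge3$. Let $h$ be Leech's or Zech's morphism, with images of length $m$, and let $Y\subseteq X$ be its subshift. The set $O$ contains a cylinder, and for large $j$ the word defining this cylinder occurs in the image of every letter under $h^j$. The word $h(a)$ has equal letters at distance 2 and equal letters at distance 3. So the claim applies to $\tau=2m^j$ and $\tau=3m^j$, giving $\omega^{m^j}=1$. Since 12 and 13 are coprime, $\omega=1$.

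Suppose $k=2$. The Thue–Morse word contains $00$, so the same argument gives $\omega^{2^j}=1$ for large $j$. Since $\alpha>1$, exponent $7/3$ is allowed, and the image under $\kappa$ of Leech's subshift lies in $X$. It gives $\omega^{21\cdot13^j}=1$ for large $j$. Again $\omega=1$. ∎

## 7. Proof of Theorem B

**The spectral gap.** Let $T\varphi=\lambda\varphi$ with $0\neq\varphi\in E$, where $\lambda=\alpha\omega$ and $|\omega|=1$. The pole of $R$ at $1/\lambda$ is simple, so the spectral projection for $\lambda$ is
$$\Pi_\lambda=\lim_{t\uparrow1}(1-t)R(t/\lambda).$$
It has finite rank, and bounded functions are dense in $E$. Hence $\varphi=\Pi_\lambda\psi$ for some bounded $\psi$. By (1) and (6), $|\varphi|\le A\sup|\psi|\cdot g$.

So the measure $\nu_\varphi$ of §4 is defined and has a bounded density $H$ with respect to $\nu^+$. Apply (4) to $\varphi$ and then to $g$. For every letter $a$ and Borel set $B$,
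$$\int_{aB}H\,d\nu^+=\lambda^{-1}\int_{\{s\in B:\ as\text{ free}\}}H\,d\nu^+=\omega^{-1}\int_{aB}H\circ\sigma\,d\nu^+.$$
Thus $H\circ\sigma=\omega H$ holds $\nu^+$-almost everywhere. By Proposition 13, $H(x^+)$ equals a constant $c$ for $\mu$-almost every $x$, and $c=0$ if $\omega\ne1$.

Up to a $\nu^+$-null set, $\{H\ne c\}$ equals
$$\mathcal S=\{s:H(\sigma^js)\ne c\text{ for all }j\ge0\},$$
which is closed under truncation. If $\nu^+(\mathcal S)>0$, Proposition 9 gives $\mu\{x^+\in\mathcal S\}>0$, a contradiction. So $H=c$ holds $\nu^+$-almost everywhere. Since $\varphi\ne0$, it follows that $\omega=1$ and $\varphi=cg$.

Hence $\alpha$ is the only spectral value of modulus $\alpha$. Its eigenspace is spanned by $g$ and its pole is simple, so $m_\alpha=1$. By (6), its projection is $\varphi\mapsto A\nu(\varphi)g$. Therefore there are $C$ and $\theta<\alpha$ such that
$$\|T^n\varphi-A\alpha^n\nu(\varphi)g\|\le C\theta^n\|\varphi\|\qquad(\varphi\in E).\tag{9}$$

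**Counting.** Take $\varphi=\mathbf 1$ in (9) and evaluate at $\varepsilon$. This gives $|L_n|=A\alpha^n+O(\theta^n)$. Formula (2) gives $c_n=\alpha^n+O(\theta^n)$, after increasing $\theta<\alpha$ if necessary. This proves (i).

**The measure.** By Proposition 3 and ergodic decomposition, $\mu$ is the unique MME. It has full support by Corollary 12. It remains to prove the Bernoulli property.

For $v\in L_m$, define
$$\psi_v(x)=\alpha^{-m}g(xv)=\nu^+\{s\in[v]:xs\text{ is free}\}.$$
Then $\sum_v\psi_v=g$. Adding a letter at the left of $x$ cannot increase $\psi_v(x)$. So for each fixed $w$, the coefficients $\hat\psi_v(w)$ all have the same sign, and
$$\sum_{v\in L_m}\|\psi_v\|=\|g\|.$$
Also, for every $\varphi\in E$,
$$\sum_{u\in L_m}|\nu(e_u\varphi)|\le\sum_w|\hat\varphi(w)|\,\nu^-[w]\le\|\varphi\|.$$
By (5), $\mu[w]=A\nu(e_wg)$. Using $\nu\circ T=\alpha\nu$, we get $\mu[v]=A\nu(\psi_v)$ and
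$$\sum_{|t|=n}\mu[utv]=A\,\nu(e_u\,\alpha^{-n}T^n\psi_v).$$
Combining these facts with (9) gives
$$\sum_{u,v\in L_m}\Big|\sum_{|t|=n}\mu[utv]-\mu[u]\mu[v]\Big|\le AC\|g\|\,(\theta/\alpha)^n,$$
uniformly in $m$. So the generating partition by letters is weak Bernoulli, with an exponential rate. By the Friedman–Ornstein theorem [FO], $(X,\mu,\sigma)$ is isomorphic to a Bernoulli shift. In particular $\mu$ is mixing, and since it has full support, $X$ is topologically mixing. ∎
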